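# A short proof of the endpoint estimate for the maximal Calderón commutator with rough kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the maximal Calderón commutator with kernel in $L\log L(S^{d-1})$ is of weak type $(1,1)$. This contains the $L\log\log L$ estimate of Hu, Lai, Tao and Xue. Beyond textbook facts, we quote only the classical $L^2$ bound, and we use it only for the good function. The main step is a direct $L^2$ estimate for the bad function. It replaces the $L^1$ microlocal estimates of earlier proofs by Plancherel's theorem.

## 1. Introduction

Let $d\ge2$ and $S=S^{d-1}$. Let $\Omega$ be homogeneous of degree zero, with

$$\int_S|\Omega|\log(e+|\Omega|)\,d\theta<\infty \tag{1}$$

and

$$\int_S\Omega(\theta)\,\theta_i\,d\theta=0\qquad(1\le i\le d). \tag{2}$$

For a Lipschitz function $a$ on $\mathbb R^d$, the maximal Calderón commutator is

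$$T^*f(x)=\sup_{\varepsilon>0}\Big|\int_{|x-y|>\varepsilon}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(a(x)-a(y)\big)f(y)\,dy\Big|.$$

**Theorem 1.** *Assume (1) and (2). For all $f\in L^1(\mathbb R^d)$ and $\lambda>0$,*

$$|\{T^*f>\lambda\}|\le C_{d,\Omega}\,\|\nabla a\|_\infty\,\frac{\|f\|_1}{\lambda}.$$

The main theorem of Hu, Lai, Tao and Xue [HLTX, Theorem 1.2] is the estimate

$$|\{T^*f>\lambda\}|\lesssim\int\Phi_2(|f|/\lambda)\,dx,\qquad \Phi_2(t)=t\log\log(e^2+t),$$

under the same hypotheses. It follows from Theorem 1 because $\Phi_2(t)\ge t\log 2$.

We quote one result, which the earlier proofs also take as their starting point.

**Theorem A** (Bajšanski and Coifman [BC], following Calderón [Ca]). *Under (1) and (2), $\|T^*f\|_2\le C_{d,\Omega}\|\nabla a\|_\infty\|f\|_2$.*

### Previous results

Seeger [S] proved the weak $(1,1)$ bound for rough convolution singular integrals in all dimensions, after work of Christ [Ch] and of Christ and Rubio de Francia [CR]. Ding and Lai [DL] extended it to the non-maximal Calderón commutator.

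For maximal truncations of convolution operators, Bhojak and Mohanty [BM] proved an $L\log\log L$ bound, and Lai [L] proved weak type $(1,1)$. Bhojak and Shrivastava [BS] simplified Lai's proof and obtained variational bounds. Cao and Li [CL] proved a noncommutative version.

The best known result for $T^*$ is Theorem 1 itself, which is due to Lai and Xu [LX]. Their proof arranges dyadic cubes in nested layers and applies the Rademacher–Menshov theorem. A microlocal decomposition then leads to four separate estimates. They also use the Hörmander–Mihlin theorem and the weak $(1,1)$ bound of [CR] for the rough maximal function $M_\Omega$. The simpler argument of [BS] concerns convolution kernels. It takes Seeger's $L^1$ and $L^2$ estimates as input and interpolates between them.

### What is new

Our contribution is the proof, which has three simplifications.

1. **No $L^1$ microlocal estimate.** Seeger's method splits each angular piece of the operator into frequencies nearly orthogonal to its direction and a remainder. The technical part is the $L^1$ bound for the remainder. We bound the remainder in $L^2$ by writing each bad atom as a divergence (Lemma 2). The frequency cutoffs can then be indicator functions. No multiplier theorem, Littlewood–Paley decomposition or interpolation is needed.

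2. **No non-convolution analysis.** Our $L^2$ estimate (Lemma 3) allows a different convolution kernel for each cube. We therefore freeze the kernel at the centre of each cube, and $a$ plays no further role.

3. **A lighter treatment of the supremum.** A counting function ranks the cubes without auxiliary grids (Lemma 4). The estimate that controls smooth truncations also controls sharp ones, so we do not need the weak $(1,1)$ bound for $M_\Omega$.

Several ideas are borrowed, and we prove all that we use of them. Sorting by the ratio of scales and truncating $\Omega$ accordingly come from [Ch, CR]. The angular decomposition, Step 1 of Lemma 3 and the radial mollification come from [S]. The use of the Rademacher–Menshov argument follows Krause and Lacey [KL] and Lai [L]. Discarding a single set of high overlap for each ratio of scales is from [BS].

### Notation

Dyadic cubes are half-open. A cube $Q$ has centre $c_Q$ and side $\ell(Q)$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Implicit constants depend only on $d$ in Section 2, and on $d$ and $\Omega$ afterwards.

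A *bad family* is a family $\mathcal Q$ of pairwise disjoint dyadic cubes, together with functions $b_Q$ such that

$$b_Q=0\ \text{ off }Q,\qquad \int b_Q=0,\qquad \|b_Q\|_1\le|Q|.$$

We put $V(\mathcal Q)=\sum_{Q\in\mathcal Q}|Q|$ and $\mathcal Q_k=\{Q\in\mathcal Q:\ell(Q)=2^k\}$. A bad family remains bad if we discard some cubes, or multiply each $b_Q$ by a number of modulus at most 1.

## 2. The $L^2$ estimate

The cancellation of the $b_Q$ is used only in the following lemma.

**Lemma 2.** *Let $\mathcal Q$ be a finite bad family, let $0<\delta\le1$, and put $\rho_k=2^k/\delta$. Then*

$$G(\xi)=\sum_k(1+\rho_k|\xi|)^{-d-2}\Big|\sum_{Q\in\mathcal Q_k}\hat b_Q(\xi)\Big|$$

*satisfies $\|G\|_2^2\lesssim\delta^2V(\mathcal Q)$.*

*Proof.* Define a $\mathbb C^d$-valued measure $\mu_Q$ by

$$\int\phi\,d\mu_Q=\int_Q\int_0^1\phi\big(c_Q+\tau(y-c_Q)\big)\,\frac{y-c_Q}{\ell(Q)}\,b_Q(y)\,d\tau\,dy.$$

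It is carried by $Q$ and has total variation $\lesssim|Q|$. Since $b_Q$ has mean zero,

$$\hat b_Q(\xi)=\int\big(e^{-iy\cdot\xi}-e^{-ic_Q\cdot\xi}\big)b_Q(y)\,dy=-i\,\ell(Q)\,\xi\cdot\hat\mu_Q(\xi).$$

Put $\mu_k=\sum_{Q\in\mathcal Q_k}\mu_Q$. Then

$$G(\xi)\le\delta\sum_k\frac{\rho_k|\xi|}{(1+\rho_k|\xi|)^2}\cdot\frac{|\hat\mu_k(\xi)|}{(1+\rho_k|\xi|)^d}.$$

The first factors are square summable in $k$, uniformly in $\xi$. By the Cauchy–Schwarz inequality,

$$\|G\|_2^2\lesssim\delta^2\sum_k\int|\hat\mu_k(\xi)|^2\prod_{n=1}^d\frac1{1+\rho_k^2\xi_n^2}\,d\xi.$$

Expand the square and use $\int_{\mathbb R}e^{-iu\sigma}(1+\rho^2\sigma^2)^{-1}d\sigma=\pi\rho^{-1}e^{-|u|/\rho}$. This bounds the $k$-th integral by

$$\pi^d\iint\rho_k^{-d}e^{-|x-y|/\rho_k}\,d|\mu_k|(y)\,d|\mu_k|(x).$$

Since $\rho_k\ge2^k$, the exponential varies by a bounded factor as $y$ ranges over a cube $Q\in\mathcal Q_k$. Also $|\mu_k|(Q)\lesssim|Q|$. Hence the inner integral is $\lesssim\int\rho_k^{-d}e^{-|x-y|/\rho_k}dy\lesssim1$, and the double integral is $\lesssim V(\mathcal Q_k)$. Sum over $k$. ∎

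**Lemma 3.** *Let $\mathcal Q$ be a finite bad family, let $0<\delta\le1/4$, and put $r_Q=\delta^{-3}\ell(Q)$. For each $Q$ let $h_Q(t,\theta)$ be measurable on $\mathbb R\times S$, smooth in $t$, and zero unless $1/4\le t\le4$. Suppose that*

$$|\partial_t^nh_Q|\le\delta^{-n}\qquad(0\le n\le d+2).$$

*Define*

$$u_Q(x)=\int_S\int_{\mathbb R} h_Q(t,\theta)\,b_Q(x-r_Qt\theta)\,dt\,d\theta. \tag{3}$$

*Then $\big\|\sum_{Q\in\mathcal Q}u_Q\big\|_2^2\lesssim\delta\,V(\mathcal Q)$.*

*Proof.* Choose a maximal $\delta$-separated set $\{e_\nu\}\subset S$. It has $O(\delta^{1-d})$ points. Partition $S$ into measurable sets $S_\nu\subset\{\theta:|\theta-e_\nu|\le\delta\}$, and put

$$\Gamma_\nu=\{\xi:|e_\nu\cdot\xi|\le2\delta|\xi|\}.$$

Each $\xi\ne0$ lies in $O(\delta^{2-d})$ of the sets $\Gamma_\nu$. Indeed, the caps of radius $\delta/2$ about the corresponding $e_\nu$ are disjoint, and they lie in the band $\{\theta:|\theta\cdot\xi|\le3\delta|\xi|\}$, which has measure $O(\delta)$.

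Define $u_{Q,\nu}$ by (3) with $S_\nu$ in place of $S$, and let $F_\nu=\sum_Qu_{Q,\nu}$. The Fourier transform of $\sum_Qu_Q$ is $X+Y$, where

$$X=\sum_\nu\mathbf 1_{\Gamma_\nu}\hat F_\nu,\qquad Y=\sum_\nu\mathbf 1_{\Gamma_\nu^c}\hat F_\nu.$$

*Step 1: the term $X$.* Fix $\nu$. Let $P$ be the closed $(4+\sqrt d)\delta$-neighbourhood of the segment $\{te_\nu:|t|\le4\}$. It is convex and symmetric, and $|P|\lesssim\delta^{d-1}$. The tube $R_Q=c_Q+r_QP$ contains $Q$ and the support of $u_{Q,\nu}$.

By polar coordinates, $u_{Q,\nu}$ is the convolution of $b_Q$ with a function bounded by $4^{d-1}r_Q^{-d}$. Since $r_Q^{-d}=|P|/|R_Q|$,

$$\|u_{Q,\nu}\|_\infty\lesssim\frac{|P||Q|}{|R_Q|},\qquad\|u_{Q,\nu}\|_1\lesssim|P||Q|.$$

Write $Q'\prec Q$ if $\ell(Q')\le\ell(Q)$ and $R_{Q'}$ meets $R_Q$. In that case $Q'\subset R_{Q'}\subset c_Q+3r_QP$. The cubes are disjoint, so $\sum_{Q'\prec Q}|Q'|\le3^d|R_Q|$. Therefore

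$$\|F_\nu\|_2^2\le2\sum_Q\sum_{Q'\prec Q}\|u_{Q,\nu}\|_\infty\|u_{Q',\nu}\|_1\lesssim|P|^2V(\mathcal Q)\lesssim\delta^{2d-2}V(\mathcal Q).$$

The overlap bound for the $\Gamma_\nu$, Cauchy–Schwarz and Plancherel now give

$$\|X\|_2^2\lesssim\delta^{2-d}\sum_\nu\|F_\nu\|_2^2\lesssim\delta^{2-d}\,\delta^{1-d}\,\delta^{2d-2}\,V(\mathcal Q)=\delta V(\mathcal Q).$$

*Step 2: the term $Y$.* Put $\gamma_Q=2^{-d-2}(1+\delta\partial_t)^{d+2}h_Q$, so that $|\gamma_Q|\le1$. Take the Fourier transform of $u_{Q,\nu}$ and integrate by parts in $t$:

$$\hat u_{Q,\nu}(\xi)=2^{d+2}\int_{S_\nu}\int_{1/4}^4\frac{e^{-ir_Qt\,\theta\cdot\xi}}{(1+i\delta r_Q\,\theta\cdot\xi)^{d+2}}\;\gamma_Q(t,\theta)\,\hat b_Q(\xi)\,dt\,d\theta.$$

The fraction is the same for all $Q\in\mathcal Q_k$. If $\xi\notin\Gamma_\nu$ and $\theta\in S_\nu$, then $|\theta\cdot\xi|\ge\delta|\xi|$, and so

$$|\delta r_Q\,\theta\cdot\xi|\ge\delta^2r_Q|\xi|=\rho_k|\xi|\qquad(Q\in\mathcal Q_k).$$

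The fraction is then $O\big((1+\rho_k|\xi|)^{-d-2}\big)$. Sum over $Q\in\mathcal Q_k$, take absolute values, and then sum over $k$ and $\nu$. This gives

$$|Y(\xi)|\lesssim\int_S\int_{1/4}^4G_{t,\theta}(\xi)\,dt\,d\theta,$$

where $G_{t,\theta}$ is the function of Lemma 2 for the bad family $\{\gamma_Q(t,\theta)b_Q\}$. By Minkowski's inequality and Lemma 2, $\|Y\|_2^2\lesssim\delta^2V(\mathcal Q)$. Plancherel's theorem finishes the proof. ∎

## 3. A maximal inequality

**Lemma 4.** *Let $\mathcal Q$ be a finite family of dyadic cubes, let $L>0$, and let $B_Q$ be the ball with centre $c_Q$ and radius $L\ell(Q)$. Suppose that $u_Q$ vanishes off $B_Q$ and that*

$$\Big\|\sum_{Q\in\mathcal F}u_Q\Big\|_2^2\le\alpha V(\mathcal F)\qquad\text{for all }\mathcal F\subset\mathcal Q.$$

*Put $N=\sum_Q\mathbf 1_{3B_Q}$. Then for every integer $m\ge0$,*

$$\int_{\{N\le2^m\}}\sup_{k\in\mathbb Z}\Big|\sum_{\ell(Q)\ge2^k}u_Q\Big|^2dx\le(m+1)^2\alpha V(\mathcal Q).$$

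*Proof.* Define the rank of $Q$ by

$$n(Q)=\#\{Q'\in\mathcal Q:3B_{Q'}\supset3B_Q\}.$$

Fix $x$ with $N(x)\le2^m$, and call $Q$ *active* if $x\in B_Q$. Only active cubes contribute at $x$, and their ranks lie in $[1,2^m]$.

Suppose that $Q$ and $Q'$ are active and $\ell(Q)<\ell(Q')$. Then $\ell(Q)\le\ell(Q')/2$, so $3B_Q\subset3B_{Q'}$ by the triangle inequality. Every cube counted in $n(Q')$ is thus counted in $n(Q)$, while $Q$ itself is counted only in $n(Q)$. Hence $n(Q)>n(Q')$.

Given $k$, let $p$ be the largest rank of an active cube of side at least $2^k$, or $p=0$ if there is none. By the previous paragraph,

$$\sum_{\ell(Q)\ge2^k}u_Q(x)=\sum_{n(Q)\le p}u_Q(x).$$

By binary expansion, $(0,p]$ is a disjoint union of intervals $I_{l,i}=(i2^l,(i+1)2^l]$, with at most one for each $l\in\{0,\dots,m\}$. So

$$\sup_k\Big|\sum_{\ell(Q)\ge2^k}u_Q(x)\Big|^2\le(m+1)\sum_{l=0}^m\sum_{i\ge0}\Big|\sum_{n(Q)\in I_{l,i}}u_Q(x)\Big|^2.$$

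For each $l$, the families $\{Q:n(Q)\in I_{l,i}\}$ partition $\mathcal Q$ and do not depend on $x$. Integrate and apply the hypothesis to each of them. ∎

## 4. The bad function

In this section $\Omega$ need only satisfy (1). Let $K$ be a kernel with

$$|K(x,y)|\le|x-y|^{-d} \tag{4}$$

and, whenever $|x-x'|+|y-y'|\le|x-y|/2$,

$$|K(x,y)-K(x',y')|\lesssim\frac{|x-x'|+|y-y'|}{|x-y|^{d+1}}. \tag{5}$$

We need two examples: $|x-y|^{-d}$, and $(a(x)-a(y))|x-y|^{-d-1}$ with $\|\nabla a\|_\infty\le1$.

Fix a smooth $\eta\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}t)=1$ for $t>0$. Put

$$T_jf(x)=\int\Omega(x-y)K(x,y)\,\eta(2^{-j}|x-y|)f(y)\,dy,\qquad T^\sharp f=\sup_{k\in\mathbb Z}\Big|\sum_{j\ge k}T_jf\Big|.$$

For $f\in L^1$, all these sums and all truncated integrals converge absolutely almost everywhere. Indeed, for any ball $B$, polar coordinates about $y$ give

$$\int_B\int_{|x-y|>\varepsilon}\frac{|\Omega(x-y)|}{|x-y|^d}|f(y)|\,dy\,dx\le\frac{\operatorname{diam}B}{\varepsilon}\,\|\Omega\|_{L^1(S)}\|f\|_1.$$

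**Proposition 5.** *If $\mathcal Q$ is a bad family with $V=V(\mathcal Q)<\infty$, and $b=\sum_Qb_Q$, then $|\{T^\sharp b>1\}|\lesssim V$.*

*Proof.* Let $b^{(n)}$ be the sum over the first $n$ cubes. Dominated convergence gives $T^\sharp b\le\liminf_n T^\sharp b^{(n)}$ almost everywhere. By Fatou's lemma we may therefore assume that $\mathcal Q$ is finite.

For $s\in\mathbb Z$ write $v_{Q,s}=T_jb_Q$, where $2^j=2^s\ell(Q)$. If $s<6$, then $v_{Q,s}$ vanishes off the set $E_0=\bigcup_Q2^8Q$, and $|E_0|\lesssim V$.

*Step 1: freezing the kernel.* Fix $Q$ and $s\ge6$. Put

$$\delta=2^{-s/3},\qquad r=2^s\ell(Q)=\delta^{-3}\ell(Q),\qquad\Omega_s=\Omega\,\mathbf 1_{\{|\Omega|\le2^{s/12}\}}.$$

In polar coordinates,

$$v_{Q,s}(x)=\int_S\int_{\mathbb R}\Omega(\theta)\,\kappa(x-rt\theta,t,\theta)\,b_Q(x-rt\theta)\,dt\,d\theta,$$

where $\kappa(y,t,\theta)=r^dK(y+rt\theta,y)\,t^{d-1}\eta(t)$, taken to be zero for $t\notin[1/2,2]$. We have

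$$|\kappa|\lesssim1,\qquad|\kappa(y,t,\theta)-\kappa(y',t',\theta)|\lesssim\frac{|y-y'|}r+|t-t'|. \tag{6}$$

The first bound follows from (4). The second follows from (4) and (5) when its right side is at most $1/8$, and from the first bound otherwise.

Fix a smooth $\psi\ge0$ supported in $[-1,1]$ with integral 1. Define

$$h_{Q,s}(t,\theta)=\Omega_s(\theta)\int\kappa(c_Q,t-\delta\tau,\theta)\,\psi(\tau)\,d\tau,$$

and let $u_{Q,s}$ be given by (3) with this kernel. Since $\delta\le1/4$, the function $h_{Q,s}$ vanishes unless $1/4\le t\le4$. Placing the derivatives on $\psi$ gives

$$|\partial_t^nh_{Q,s}|\lesssim2^{s/12}\delta^{-n}\qquad(0\le n\le d+2). \tag{7}$$

For $y\in Q$ we have $|y-c_Q|/r\lesssim\delta$, so (6) gives

$$|\Omega(\theta)\kappa(y,t,\theta)-h_{Q,s}(t,\theta)|\lesssim|\Omega(\theta)-\Omega_s(\theta)|+\delta|\Omega(\theta)|.$$

Integrating first in $x$, we obtain

$$\|v_{Q,s}-u_{Q,s}\|_1\lesssim\big(\|\Omega-\Omega_s\|_{L^1(S)}+2^{-s/3}\|\Omega\|_{L^1(S)}\big)|Q|. \tag{8}$$

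By (1), $\sum_{s\ge6}\|\Omega-\Omega_s\|_{L^1(S)}\le12\int_S|\Omega|\log_2^+|\Omega|<\infty$. Hence

$$W=\sum_{s\ge6}\sum_Q|v_{Q,s}-u_{Q,s}|\qquad\text{satisfies}\qquad\|W\|_1\lesssim V.$$

*Step 2: the frozen terms.* By (7) and Lemma 3, for every $\mathcal F\subset\mathcal Q$,

$$\Big\|\sum_{Q\in\mathcal F}u_{Q,s}\Big\|_2^2\lesssim2^{s/6}\,\delta\,V(\mathcal F)=2^{-s/6}V(\mathcal F).$$

So Lemma 4 applies with $L=(4+\sqrt d)2^s$ and $\alpha\lesssim2^{-s/6}$. Its counting function $N_s$ satisfies $\|N_s\|_1\lesssim2^{ds}V$. Take $m=(d+1)s$ and put

$$E_s=\{N_s>2^{(d+1)s}\},\qquad U_s=\sup_k\Big|\sum_{\ell(Q)\ge2^k}u_{Q,s}\Big|.$$

Chebyshev's inequality and Lemma 4 give

$$|E_s|\lesssim2^{-s}V,\qquad\|U_s\|_{L^2(E_s^c)}\lesssim s\,2^{-s/12}V^{1/2}.$$

*Step 3: summation.* Let $E=E_0\cup\bigcup_{s\ge6}E_s$, so that $|E|\lesssim V$. Almost everywhere off $E$,

$$\sum_{j\ge k}T_jb=\sum_{s\ge6}\ \sum_{\ell(Q)\ge2^{k-s}}v_{Q,s}\qquad\text{for all }k,$$

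and hence $T^\sharp b\le W+\sum_{s\ge6}U_s$. Therefore

$$|\{T^\sharp b>1\}|\le|E|+2\|W\|_1+4\Big(\sum_{s\ge6}\|U_s\|_{L^2(E_s^c)}\Big)^2\lesssim V.\qquad∎$$

## 5. Proof of Theorem 1

By homogeneity and sublinearity we may assume that $\|\nabla a\|_\infty=1$ and $f\ge0$.

Let $T_j$ and $T^\sharp$ be the operators of Section 4 for $\Omega$ and $K(x,y)=(a(x)-a(y))|x-y|^{-d-1}$. Let $A_j$ and $A^\sharp$ be those for $|\Omega|$ and $K(x,y)=|x-y|^{-d}$. Proposition 5 requires no cancellation of $\Omega$, so it applies to both. The operators $A_j$ are positive, and $A_j1=(\log2)\|\Omega\|_{L^1(S)}$.

Let $\mathcal Q$ consist of the maximal dyadic cubes on which the average $f_Q$ exceeds $2^{-d-1}$. Then $f_Q\le1/2$ for these cubes. Put

$$b_Q=(f-f_Q)\mathbf 1_Q,\qquad b=\sum_Q b_Q,\qquad g=f-b.$$

This is a bad family with $V(\mathcal Q)\le2^{d+1}\|f\|_1$. Also $0\le g\le1/2$ almost everywhere and $\|g\|_1=\|f\|_1$. In particular,

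$$|b|\le f+g=b+2g\le b+1. \tag{9}$$

Given $\varepsilon>0$, choose $k$ with $2^{k-1}\le\varepsilon<2^k$. The functions $\mathbf 1_{\{t>\varepsilon\}}$ and $\sum_{j\ge k}\eta(2^{-j}t)$ take values in $[0,1]$ and agree outside $[2^{k-1},2^k]$. On that interval, $\eta(2^{1-k}t)+\eta(2^{-k}t)=1$. By (4) and (9), the commutator truncated at $\varepsilon$ and applied to $b$ therefore differs from $\sum_{j\ge k}T_jb$ by at most

$$(A_{k-1}+A_k)|b|\le(A_{k-1}+A_k)(b+1)\le2A^\sharp b+2\|\Omega\|_{L^1(S)}.$$

The last step uses $A_{k-1}b+A_kb=\sum_{j\ge k-1}A_jb-\sum_{j\ge k+1}A_jb$. Thus, almost everywhere,

$$T^*f\le T^*g+T^\sharp b+2A^\sharp b+2\|\Omega\|_{L^1(S)}.$$

Put $\lambda_0=4+2\|\Omega\|_{L^1(S)}$. Theorem A and Proposition 5 give

$$\begin{aligned}|\{T^*f>\lambda_0\}|&\le|\{T^*g>1\}|+|\{T^\sharp b>1\}|+|\{A^\sharp b>1\}|\\&\lesssim\|g\|_2^2+V(\mathcal Q)\lesssim\|f\|_1.\end{aligned}$$

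Applying this to $\lambda_0f/\lambda$ proves the theorem. ∎

**Remark.** The proof applies to any kernel $\Omega(x-y)K(x,y)$ satisfying (1), (4) and (5) whose maximal truncation is bounded on $L^2$. One may also weaken (5) to

$$|K(x,y)-K(x',y')|\le|x-y|^{-d}\,\omega\Big(\frac{|x-x'|+|y-y'|}{|x-y|}\Big),$$

where $\omega$ is increasing and subadditive and $\int_0^1\omega(t)\,dt/t<\infty$. To see this, assume without loss of generality that $\omega(t)\ge t$. The right side of the second bound in (6) becomes $\omega(|y-y'|/r+|t-t'|)$. The factor $2^{-s/3}$ in (8) becomes $\omega(2^{-s/3})$, which is still summable. Nothing else changes. This gives the general weak $(1,1)$ criterion of [LX] with Dini regularity in place of Hölder regularity.
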